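\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\geq{\geqslant}\def\leq{\leqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}
\title{\bf A short proof of well-posedness for stable-driven SDEs with subcritical Lebesgue--H\"{o}lder drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent
{\bf Abstract} We give a short, self-contained proof of a theorem of Tian and Wei on SDEs with rotationally invariant $\alpha$-stable noise, $\alpha\in(0,2)$, and drift in $L^p([0,T];\cC_b^\beta(\R^d;\R^d))$. The theorem asserts weak well-posedness for $\alpha+\beta>1$ and $p>\alpha/(\alpha+\beta-1)$, and pathwise and Davie's type uniqueness if also $\beta>1-\alpha/2$. We write the noise as a subordinated Brownian motion and condition on the subordinator. The proof then rests on the variation of constants formula for ordinary differential equations and on two derivatives of the Gaussian density. It needs no Schauder theory, no stochastic calculus with jumps and no flow for the irregular equation, and it treats all admissible exponents at once.

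\vskip0mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Fix $T>0$ and $d\geq1$. This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^tb(r,X_r)\,dr+L_t,\quad t\in[0,T],\quad x\in\R^d,
\end{equation}
in which $L$ is a rotationally invariant $\alpha$-stable process with $\alpha\in(0,2)$, and the drift $b$ is $\beta$-H\"{o}lder continuous in space and $p$-integrable in time.

For Brownian noise and bounded drift, strong well-posedness goes back to Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}. Davie \cite{Dav} showed that uniqueness holds even path by path. H\"{o}lder drifts were studied by Flandoli, Gubinelli and Priola \cite{FGP}, and the range $p>2/(1+\beta)$ was reached by Galeati and Gerencs\'{e}r \cite{GG} and by Wei, Hu and Yuan \cite{WHY}.

For stable noise and drifts bounded in time, Tanaka, Tsuchiya and Watanabe \cite{TTW} found that uniqueness can fail when $\alpha+\beta<1$, and Kulik \cite{Kul} proved weak uniqueness when $\alpha+\beta>1$. Pathwise uniqueness for $\beta>1-\alpha/2$ is due to Priola \cite{Pri12} when $\alpha\geq1$, and to Chen, Song and Zhang \cite{CSZ} and Chen, Zhang and Zhao \cite{CZZ} when $\alpha<1$. Priola \cite{Pri18} obtained Davie's type uniqueness. A proof of strong well-posedness by stochastic sewing, for time-independent drifts and under the further restriction $\beta>2-2\alpha$, was given by Butkovsky, Dareiotis and Gerencs\'{e}r \cite{BDG}.

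Tian and Wei \cite{TW} extended the weak, pathwise and path-by-path results to all subcritical $p$. Their theorem has since been applied to McKean--Vlasov equations by Hao \cite{Hao}, and theirs is the only proof of the full statement that we know. It develops a regularity theory for the fractional Kolmogorov equation in Lebesgue--H\"{o}lder spaces, using commutator estimates, Bessel potentials and earlier Schauder estimates. It continues with It\^{o}'s formula for jump processes, Kunita's inequality and interpolation, in several cases according to the exponents. The last step is an appeal to the main theorem of \cite{Pri18}.

We prove the same theorem directly. The variation of constants formula (Lemma \ref{lem:voc}) compares an arbitrary path with the flow $\phi$ of a mollified equation. It reduces uniqueness in law to a bound on $\nabla\E f(\phi)$, and Davie's type uniqueness to a bound on $\E|\nabla\phi|^m$. The same formula gives the first bound in a few lines. For the second we write $L=W_S$, with $W$ a Brownian motion, and fix the path of the subordinator $S$. The noise is then Gaussian, and it suffices to bound $\nabla^2\E\phi$ in $L^2(dS)$. This comes down to the finiteness of
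\begin{equation}\label{energy}
\int_0^T\!\!\int_0^T\frac{[b(r,\cdot)]_\beta\,[b(r',\cdot)]_\beta}{|S_r-S_{r'}|^{1-\beta}}\,dr\,dr',
\end{equation}
which follows from Young's convolution inequality under exactly the hypotheses of the theorem.

Several ingredients are borrowed. Lemma \ref{lem:voc} is the formula of Alekseev \cite{Ale} and Gr\"{o}bner \cite{Gro}. Freezing the drift along a noiseless trajectory is a known device, used in \cite{Kul,DMP} and in \cite{TW}. Conditioning on the subordinator and smoothing its path comes from Zhang's work on gradient estimates \cite{Zha}. The representation \eqref{ito} is a form of Zvonkin's transformation. Composing a solution with a flow to prove uniqueness is due to van Kampen \cite{vK} and, for Davie's problem, to Shaposhnikov \cite{Sha}; see also \cite{Pri18,BLM}. Sobolev bounds for mollified equations are used for path-by-path uniqueness in \cite{BFGM}, and Sobolev exponents above the dimension are used for uniqueness of trajectories in \cite{CC}. What we add is the reduction to \eqref{energy}, and the averaging argument of Section \ref{sec3.3}, which works with the mollified flows alone.

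\subsection{Setup and notations}

$\bullet$ $B_R$ is the closed ball of radius $R$ about $0$, and $p'$ is the exponent conjugate to $p$. The symbol $\nabla$ denotes the spatial derivative, and $|\cdot|$ the Euclidean norm of a vector or tensor. We write $\|h\|_0=\sup|h|$ and $[h]_\beta=\sup_{x\neq y}|h(x)-h(y)|/|x-y|^\beta$. The constant $C$ may change from line to line.

$\bullet$ A Borel function $b:[0,T]\times\R^d\to\R^d$ lies in $L^p([0,T];\cC_b^\beta)$ if $r\mapsto\|b(r,\cdot)\|_0+[b(r,\cdot)]_\beta$ is in $L^p([0,T])$. It lies in $L^1([0,T];\cC_{bu})$ if $b(r,\cdot)$ is bounded and uniformly continuous for a.e.\ $r$ and $r\mapsto\|b(r,\cdot)\|_0$ is integrable. We set $b(r,\cdot)=0$ on the exceptional null set of times, which does not affect \eqref{sde}.

$\bullet$ $\cD$ is the Skorohod space of c\`{a}dl\`{a}g paths $[0,T]\to\R^d$. A weak solution of \eqref{sde} is a pair $(X,L)$ of adapted c\`{a}dl\`{a}g processes on a filtered probability space that satisfies \eqref{sde} almost surely. As usual, $L$ has the given stable law, and its increments after time $s$ are independent of $\F_s$.

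$\bullet$ $W$ is a standard Brownian motion in $\R^d$. The process $L$ has the law of $(W_{S_t})_{t\in[0,T]}$, where $S$ is a subordinator independent of $W$ with $\E e^{-\lambda S_t}=e^{-c_0t\lambda^{\alpha/2}}$ for some $c_0>0$; see \cite[Section 30]{Sato}. For $q>0$ and $s<t$,
\begin{equation}\label{neg}
\E(S_t-S_s)^{-q}=\frac1{\Gamma(q)}\int_0^\infty\lambda^{q-1}e^{-c_0(t-s)\lambda^{\alpha/2}}d\lambda=C_q(t-s)^{-2q/\alpha}.
\end{equation}

\subsection{Main results}
The rescaling that preserves the law of $L$ replaces $b$ by $\vartheta^{1-1/\alpha}b(\vartheta t,\vartheta^{1/\alpha}x)$. It multiplies the $L^p$ norm of the H\"{o}lder seminorm by $\vartheta^{1/p'-(1-\beta)/\alpha}$. The drift is called subcritical when this factor vanishes as $\vartheta\to0$, that is, when
\begin{equation}\label{sub}
\frac{1-\beta}{\alpha}<\frac1{p'},\qquad\text{or equivalently}\qquad\alpha+\beta>1\ \text{ and }\ p>\frac{\alpha}{\alpha+\beta-1}.
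\end{equation}
The following is \cite[Theorem 1.1]{TW}.

\begin{theorem}\label{main}
Let $d\geq1$, $\alpha\in(0,2)$ and $b\in L^1([0,T];\cC_{bu})$.

\smallskip
(i) For every $x\in\R^d$, equation \eqref{sde} has a weak solution.

\smallskip
(ii) If $b\in L^p([0,T];\cC_b^\beta)$, where $\beta\in(0,1)$ and $p\in(1,\infty]$ satisfy \eqref{sub}, then all weak solutions starting from $x$ have the same law.

\smallskip
(iii) If moreover $\beta>1-\alpha/2$, then two solutions with the same $x$ and the same $L$ are indistinguishable.

\smallskip
(iv) Under the hypotheses of (iii), there is a Borel set ${\mathcal G}\subset\cD$ with $\PP(L\in{\mathcal G})=1$ such that, for all $\xi\in{\mathcal G}$ and all $x\in\R^d$, the equation
\begin{equation}\label{ode}
\varphi_t=x+\int_0^tb(r,\varphi_r+\xi_r)\,dr,\quad t\in[0,T],
\end{equation}
has one and only one continuous solution.
\end{theorem}

\begin{remark}\label{rem:two}
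The inequality $\beta>1-\alpha/2$ is \eqref{sub} with $p=2$, as is also noted in \cite{Hao}. Since $L^p([0,T])\subset L^2([0,T])$ for $p\geq2$, in (iii) and (iv) we may assume that \eqref{sub} holds with $p\leq2$. This is our only use of the extra hypothesis.
\end{remark}

The bound on $p$ cannot be lowered, by \cite[Theorem 1.3]{TW}. For completeness we include a brief proof of this too.

\begin{theorem}\label{sharp}
Let $\alpha\in(0,2)$, $\beta\in(0,1)$, $\alpha+\beta>1$ and $1\leq p<\alpha/(\alpha+\beta-1)$. For some $b\in L^p([0,T];\cC_b^\beta)$, equation \eqref{sde} with $x=0$ has two solutions that are adapted to $L$ and have different laws.
\end{theorem}

\section{Flows with regular drift}\label{sec2}
In this section $b$ is \emph{regular}, meaning that it is smooth in space and $\int_0^T\|\nabla^kb(r,\cdot)\|_0\,dr<\infty$ for all $k\geq0$. We fix $\beta\in(0,1)$, $p\in(1,\infty]$ and $g\in L^p([0,T])$ with
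\[
[b(r,\cdot)]_\beta\leq g(r),\quad r\in[0,T].
\]
The constants $C$ depend on $b$ only through $\|g\|_{L^p}$. Test functions $f$ are smooth, scalar or vector valued, with bounded derivatives of all orders $k\geq1$.

For $\xi\in\cD$, let $\phi$ be the flow defined by
\[
\phi_{s,t}(x)=x+\int_s^tb(r,\phi_{s,r}(x))\,dr+\xi_t-\xi_s,\quad0\leq s\leq t\leq T.
\]
Subtracting $\xi$ turns this into an ordinary differential equation with a regular drift, so the following facts are classical. The flow is Borel in $(s,t,x,\xi)$ and smooth in $x$, and each spatial derivative of order $k\geq1$ is bounded uniformly in $(s,t,x,\xi)$. The map $\phi_{s,t}$ depends only on the increments of $\xi$ on $[s,t]$. If the driving paths converge pointwise, so do the flows, by Gr\"{o}nwall's inequality and dominated convergence.

\begin{lemma}[Variation of constants]\label{lem:voc}
Let $Y_r=Y_s+\int_s^ra_\tau\,d\tau+\xi_r-\xi_s$ for $r\in[s,t]$, with $a$ integrable. Then
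\begin{equation}\label{voc}
f(Y_t)-f(\phi_{s,t}(Y_s))=\int_s^t\nabla(f\circ\phi_{r,t})(Y_r)\,\big(a_r-b(r,Y_r)\big)\,dr.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $Y_r$, $b(r,\cdot)$ and $f$ by $Y_r-\xi_r$, $b(r,\cdot+\xi_r)$ and $f(\cdot+\xi_t)$, we may assume $\xi=0$. Put $F_r=f\circ\phi_{r,t}$, so that $r\mapsto\nabla F_r(Y_r)$ is continuous. For $r<r'$ put $w=\int_r^{r'}(|a_\tau|+\|b(\tau,\cdot)\|_0+\|\nabla b(\tau,\cdot)\|_0)\,d\tau$. Then $|Y_\tau-\phi_{r,\tau}(Y_r)|\leq w$ on $[r,r']$, and hence
\[
Y_{r'}-\phi_{r,r'}(Y_r)=\int_r^{r'}\big(a_\tau-b(\tau,Y_\tau)\big)\,d\tau+O(w^2).
\]
Since $F_r=F_{r'}\circ\phi_{r,r'}$, Taylor's formula gives
\[
F_{r'}(Y_{r'})-F_r(Y_r)=\nabla F_{r'}(Y_{r'})\int_r^{r'}\big(a_\tau-b(\tau,Y_\tau)\big)\,d\tau+O(w^2).
\]
Sum over a partition of $[s,t]$ and let its mesh tend to zero.
\end{proof}

From now on $\xi=W_S$, where $S$ is a \emph{clock}: a nonnegative, strictly increasing c\`{a}dl\`{a}g process with independent increments, independent of $W$. The clock will be either the stable subordinator or a deterministic function. In both cases $\xi$ has independent increments.

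\begin{lemma}\label{lem:grad}
Suppose that $\E(S_r-S_s)^{(\beta-1)/2}\leq A(r-s)^{-\gamma}$ for $0\leq s<r\leq T$, where $\gamma<1/p'$. Fix $t\leq T$, assume that $f$ is bounded or $S$ is deterministic, and put $u(s,x)=\E f(\phi_{s,t}(x))$. Then for $s\leq t$,
\begin{align}
\|\nabla u(s,\cdot)\|_0&\leq C\|\nabla f\|_0,\label{grad}\\
\|\nabla^2u(s,\cdot)\|_0&\leq\|\nabla^2f\|_0+C\|\nabla f\|_0\int_s^tg(r)\,\E(S_r-S_s)^{\beta/2-1}\,dr,\label{hess}
\end{align}
where $C=C(d,T,\beta,p,A,\gamma,\|g\|_{L^p})$.
\end{lemma}
\begin{proof}
The function $N(r)=\|\nabla u(r,\cdot)\|_0$ is bounded because $b$ is regular. Fix $(s,x)$, and let $\theta$ solve $\dot\theta_r=b(r,\theta_r)$ with $\theta_s=x$. Apply \eqref{voc} to $Y_r=\theta_r+y+\xi_r-\xi_s$, where $y\in\R^d$, and take expectations. As $\phi_{r,t}$ is independent of $Y_r$, we obtain
\begin{equation}\label{freeze}
u(s,x+y)=\E f(\theta_t+y+\xi_t-\xi_s)+\int_s^t\E G_r(y+\xi_r-\xi_s)\,dr,
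\end{equation}
where
\[
G_r(z)=\nabla u(r,\theta_r+z)\big(b(r,\theta_r+z)-b(r,\theta_r)\big),\qquad|G_r(z)|\leq N(r)g(r)|z|^\beta.
\]
Given $S$, the increment $\xi_r-\xi_s$ has the centered Gaussian density $q_\sigma$ with covariance $\sigma I$, where $\sigma=S_r-S_s$. By scaling,
\[
\int_{\R^d}|z|^\beta|\nabla^jq_\sigma(z)|\,dz=C\sigma^{(\beta-j)/2},\quad j=1,2.
\]
Regularity of $b$ allows us to differentiate \eqref{freeze} in $y$ under the integral and the expectation. We do so $j$ times at $y=0$, placing the derivatives in the last term on $q_\sigma$. The supremum over $x$ gives
\begin{equation}\label{volterra}
\|\nabla^ju(s,\cdot)\|_0\leq\|\nabla^jf\|_0+C\int_s^tN(r)g(r)\,\E(S_r-S_s)^{(\beta-j)/2}\,dr,\quad j=1,2.
\end{equation}
Let $M=\sup_{s\leq t}e^{-\lambda(t-s)}N(s)$. By the case $j=1$ and H\"{o}lder's inequality,
\[
M\leq\|\nabla f\|_0+CA\|g\|_{L^p}\Big(\int_0^Tr^{-\gamma p'}e^{-\lambda p'r}dr\Big)^{1/p'}M.
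\]
Since $\gamma p'<1$, the last term is at most $M/2$ for large $\lambda$. This proves \eqref{grad}, and \eqref{hess} is then the case $j=2$ of \eqref{volterra}.
\end{proof}

For the stable subordinator, the kernel in \eqref{hess} is a multiple of $(r-s)^{(\beta-2)/\alpha}$, which is not integrable when $\alpha+\beta\leq2$. This is why we fix the path of $S$. We need only one property of that path.

\begin{lemma}\label{lem:clock}
Let $S$ be the stable subordinator and $\eta>2/\alpha$. Almost surely there is $c>0$ such that
\begin{equation}\label{lower}
S_t-S_s\geq c(t-s)^\eta,\quad0\leq s<t\leq T+1.
\end{equation}
\end{lemma}
\begin{proof}
Let $I$ run over the intervals obtained from $[0,T+1]$ by repeated halving, and let $S(I)$ be the increment of $S$ over $I$. Choose $q$ with $q(\eta-2/\alpha)=2$. By \eqref{neg},
\[
\E\sum_I\big(|I|^\eta/S(I)\big)^q=C_q\sum_I|I|^2<\infty.
\]
Hence $\inf_IS(I)/|I|^\eta>0$ almost surely. Every $[s,t]$ contains some $I$ with $|I|\geq(t-s)/4$.
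\end{proof}

\begin{theorem}\label{thm:moment}
Let $p\leq2$, and let $S$ be a deterministic clock satisfying \eqref{lower} with $\gamma:=\eta(1-\beta)/2<1/p'$. For every $m\geq2$ there is $C=C(d,T,\beta,p,c,\eta,m,\|g\|_{L^p})$ such that
\[
\E|\nabla\phi_{s,t}(x)|^m\leq C,\quad0\leq s\leq t\leq T,\quad x\in\R^d.
\]
\end{theorem}
\begin{proof}
By Fatou's lemma applied to difference quotients, it is enough to prove
\begin{equation}\label{lip}
D_t:=\|\phi_{s,t}(x)-\phi_{s,t}(y)\|_{L^m(\Omega)}^2\leq C|x-y|^2.
\end{equation}
We may also assume that $S$ is Lipschitz on $[0,T]$. Indeed, for $\delta\in(0,1)$ the functions $S^\delta_t=\int_0^1S_{t+\delta v}\,dv$ are Lipschitz on $[0,T]$ and satisfy the lower bound in \eqref{lower} there with the same $c$. They converge pointwise to $S$ as $\delta\downarrow0$. So the flows converge, and \eqref{lip} passes to the limit by Fatou's lemma. Thus $\xi$ is now a continuous martingale with $d\langle\xi^i,\xi^j\rangle=\delta_{ij}\,dS$.

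\smallskip
\textbf{Step 1.} Put $h(\tau)=\int_\tau^Tg(r)(S_r-S_\tau)^{\beta/2-1}dr$. We claim that $\int_0^Th^2\,dS\leq C$. For $r<r'$, the substitution $S_r-S_\tau=(S_{r'}-S_r)v$ gives
\[
\int_0^r\big[(S_r-S_\tau)(S_{r'}-S_\tau)\big]^{\beta/2-1}dS_\tau\leq(S_{r'}-S_r)^{\beta-1}\int_0^\infty[v(1+v)]^{\beta/2-1}dv.
\]
The last integral is finite because $0<\beta<1$. Expand $h^2$ and use Tonelli's theorem, then \eqref{lower}, then Young's convolution inequality with exponents $p$, $p$ and $p'/2\geq1$. This yields
\[
\int_0^Th^2\,dS\leq C\int_0^T\!\!\int_0^T\frac{g(r)g(r')}{|S_r-S_{r'}|^{1-\beta}}\,dr\,dr'
\leq C\|g\|_{L^p}^2\Big(\int_{-T}^T|r|^{-\gamma p'}dr\Big)^{2/p'}\leq C.
\]

\textbf{Step 2.} Fix $t$ and let $u(r,x)=\E\phi_{r,t}(x)$. Lemma \ref{lem:grad}, with $f(x)=x$ and $A=c^{(\beta-1)/2}$, shows that
\[
\|\nabla u(r,\cdot)\|_0\leq C\quad\text{and}\quad\|\nabla^2u(r,\cdot)\|_0\leq Ch(r).
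\]
Taking expectations in \eqref{voc} with $a=0$ gives
\[
u(s,x)=x+\int_s^t\E\big[(\nabla u\,b)(r,x+\xi_r-\xi_s)\big]dr.
\]
This is Duhamel's formula for $\partial_ru+\frac12\dot S_r\Delta u+\nabla u\,b=0$ with $u(t,x)=x$. In particular $u$ is absolutely continuous in time, and $\partial_ru$ and its spatial derivatives are bounded by integrable functions of $r$. It\^{o}'s formula for $u(r,\phi_{s,r}(x))$ therefore applies, and it reads
\begin{equation}\label{ito}
\phi_{s,t}(x)=u(s,x)+\int_s^t\nabla u(r,\phi_{s,r}(x))\,d\xi_r.
\end{equation}
Subtract the same identity for $y$. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
D_t\leq C|x-y|^2+C\int_s^th(r)^2D_r\,dS_r.
\]
Neither $C$ nor $h$ depends on $t$, and $D$ is bounded because $b$ is regular. Gr\"{o}nwall's inequality and Step 1 prove \eqref{lip}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}
We return to the drift $b$ of Theorem \ref{main}. Part (i) is the standard compactness argument. Parts (ii)--(iv) follow from Lemma \ref{lem:voc}, applied to a mollified drift.

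\subsection{To prove Theorem \ref{main} (i)}\label{sec3.1}
Let $\kappa(\delta)$ be the supremum of $\int_I\|b(r,\cdot)\|_0\,dr$ over intervals $I\subset[0,T]$ of length at most $\delta$, so that $\kappa(\delta)\to0$ as $\delta\to0$. For $\xi\in\cD$, define Tonelli's delayed approximations step by step through
\[
\varphi^n_t=x+\int_0^{(t-1/n)^+}b(r,\varphi^n_r+\xi_r)\,dr.
\]
They lie in the compact set ${\mathcal K}\subset\cC([0,T];\R^d)$ of paths that start at $x$ and have modulus of continuity $\kappa$. The function
\[
\Phi(\varphi,\xi)=\sup_{t\leq T}\Big|\varphi_t-x-\int_0^tb(r,\varphi_r+\xi_r)\,dr\Big|
\]
is bounded on ${\mathcal K}\times\cD$. It is continuous by dominated convergence, since convergence in $\cD$ implies convergence at almost every time. Moreover $\Phi(\varphi^n,\xi)\leq\kappa(1/n)$. Hence every limit point of $(\varphi^n)$ solves \eqref{ode}. In particular, \eqref{ode} has a solution for every $\xi$ and $x$.

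Now take $\xi=L$. The laws of $(\varphi^n,L)$ are tight on ${\mathcal K}\times\cD$. Let $(\tilde\varphi,\tilde L)$ be a subsequential limit in law. Then $\tilde L$ has the law of $L$, and $\E\Phi(\tilde\varphi,\tilde L)=0$, so $\tilde X=\tilde\varphi+\tilde L$ satisfies \eqref{sde} with noise $\tilde L$. The increments of $L$ after time $s$ are independent of $(\varphi^n_r,L_r)_{r\leq s}$. This independence passes to the limit, because $\tilde L$ has no fixed jump times and so the finite-dimensional laws converge. By right continuity, it persists for the usual augmentation of the filtration of $(\tilde\varphi,\tilde L)$. Thus $(\tilde X,\tilde L)$ is a weak solution.

\subsection{To prove Theorem \ref{main} (ii)}\label{sec3.2}
Put $g(r)=[b(r,\cdot)]_\beta$. Let $b_n$ be the spatial convolution of $b$ with a smooth probability density supported in $B_{1/n}$. Then $b_n$ is regular, $[b_n(r,\cdot)]_\beta\leq g(r)$, and
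\begin{equation}\label{moll}
|b(r,y)-b_n(r,y+z)|\leq(2/n)^\beta g(r),\quad y\in\R^d,\ z\in B_{1/n}.
\end{equation}
Write $\phi^n$ for the flow of $b_n$.

Let $(X,L)$ be a weak solution, and drive $\phi^n$ by $L$. For a bounded test function $f$ and $t\leq T$, put $u_n(r,y)=\E f(\phi^n_{r,t}(y))$. This function depends on the weak solution only through the law of $L$. By \eqref{neg} and \eqref{sub}, Lemma \ref{lem:grad} applies with $\gamma=(1-\beta)/\alpha$, so $\nabla u_n$ is bounded uniformly in $n$. Apply \eqref{voc} to $Y=X$ and the drift $b_n$. Since $\phi^n_{r,t}$ is independent of $\F_r$, for $s\leq t$ we get
\[
\big|\E[f(X_t)\,|\,\F_s]-u_n(s,X_s)\big|=\Big|\E\Big[\int_s^t\nabla u_n(r,X_r)\,(b-b_n)(r,X_r)\,dr\,\Big|\,\F_s\Big]\Big|\leq Cn^{-\beta},
\]
by \eqref{moll}. Consequently, for $0=t_0<\dots<t_k<t$ and bounded Borel $\Psi$,
\[
\E\big[\Psi(X_{t_0},\dots,X_{t_k})f(X_t)\big]=\lim_{n\to\infty}\E\big[\Psi(X_{t_0},\dots,X_{t_k})\,u_n(t_k,X_{t_k})\big].
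\]
So the law of $(X_{t_0},\dots,X_{t_k})$ determines that of $(X_{t_0},\dots,X_{t_k},X_t)$. By induction from $X_0=x$, all weak solutions have the same finite-dimensional distributions, and hence the same law.

\subsection{To prove Theorem \ref{main} (iii) and (iv)}\label{sec3.3}
Keep $g$, $b_n$ and $\phi^n$ as above. By Remark \ref{rem:two} we may assume $p\leq2$. By \eqref{sub} we can choose $\eta>2/\alpha$ with $\eta(1-\beta)/2<1/p'$. Fix $m\geq2$ with $m>d/\beta$. For a driving path $\xi\in\cD$, set
\[
Q_n(t,R)=\int_0^tg(r)\,\|\nabla\phi^n_{r,t}\|_{L^m(B_R)}\,dr.
\]
Let ${\mathcal G}$ be the Borel set of those $\xi$ for which $\liminf_nQ_n(t,R)<\infty$ for all rational $t\in[0,T]$ and all integers $R\geq1$.

Take $\xi=W_S$, with $S$ the stable subordinator. By Lemma \ref{lem:clock}, Theorem \ref{thm:moment} applies to almost every path of $S$. With Jensen's inequality, it gives
\[
\sup_n\E[Q_n(t,R)\,|\,S]\leq C(S)\,|B_R|^{1/m}\|g\|_{L^1}<\infty\quad\text{a.s.}
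\]
Fatou's lemma, applied conditionally on $S$, shows that $\PP(W_S\in{\mathcal G})=1$. Therefore $\PP(L\in{\mathcal G})=1$ on any space carrying $L$.

The rest is deterministic. Let $\xi\in{\mathcal G}$ and $x\in\R^d$, and let $\varphi^1,\varphi^2$ solve \eqref{ode}. Put $X^i=\varphi^i+\xi$, and choose an integer $R$ such that both paths $X^i$ stay in $B_{R-1}$. For $z\in B_{1/n}$, formula \eqref{voc} with $f(y)=y$ and $Y=X^i+z$ reads
\[
X^i_t+z-\phi^n_{0,t}(x+\xi_0+z)=\int_0^t\nabla\phi^n_{r,t}(X^i_r+z)\,\big(b(r,X^i_r)-b_n(r,X^i_r+z)\big)\,dr.
\]
Subtracting the two identities and using \eqref{moll}, we find
\[
|\varphi^1_t-\varphi^2_t|\leq(2/n)^\beta\sum_{i=1}^2\int_0^tg(r)\,|\nabla\phi^n_{r,t}(X^i_r+z)|\,dr.
\]
The left side does not depend on $z$. Average over $z\in B_{1/n}$. By H\"{o}lder's inequality, the average of $|\nabla\phi^n_{r,t}(X^i_r+z)|$ is at most $|B_{1/n}|^{-1/m}\|\nabla\phi^n_{r,t}\|_{L^m(B_R)}$. Hence
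\[
|\varphi^1_t-\varphi^2_t|\leq Cn^{d/m-\beta}\,Q_n(t,R).
\]
For rational $t$ the right side tends to zero along a subsequence, so $\varphi^1=\varphi^2$ by continuity. Existence for \eqref{ode} was shown in Section \ref{sec3.1}, and (iv) is proved.

If $X$ solves \eqref{sde}, then $X-L$ almost surely solves \eqref{ode} with $\xi=L$. So (iii) follows from (iv). \qed

\begin{remark}
For $\xi\in{\mathcal G}$, uniqueness forces the whole sequence $\varphi^n$ of Section \ref{sec3.1} to converge. The solution is therefore adapted to the completed filtration of $L$. This gives strong existence without the Yamada--Watanabe theorem.
\end{remark}

\section{Proof of Theorem \ref{sharp}}\label{sec4}
The drift and the barrier below are those of \cite{TW}, which adapts \cite{TTW}. We take $d=1$; in higher dimensions, let the drift act on the first coordinate only. Choose $q$ with $p<q<\alpha/(\alpha+\beta-1)$, and put
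\[
b(t,x)=t^{-1/q}\,{\rm sign}(x)\,(|x|\wedge1)^\beta,\qquad\delta=\frac{1-1/q}{1-\beta}\in(0,1/\alpha).
\]
Then $b\in L^p([0,T];\cC_b^\beta)$, and $b$ is odd and nondecreasing in $x$. The iterates
\[
X^0_t=L_t+\int_0^tr^{-1/q}dr,\qquad X^{n+1}_t=L_t+\int_0^tb(r,X^n_r)\,dr
\]
therefore decrease to an adapted solution $X^+$ of \eqref{sde} with $x=0$.

By self-similarity, $\sum_k\E\big(2^{k\delta}\sup_{t\leq2^{-k}T}|L_t|\big)^{\alpha/2}<\infty$, so $L_t=o(t^\delta)$ almost surely as $t\downarrow0$. Choose $c\in(0,1)$ with $c^\beta/\delta\geq2c$, and a random $\tau\in(0,T\wedge1]$ such that $|L_t|\leq ct^\delta$ on $[0,\tau]$. On this interval
\[
X_t^0\geq L_t+\int_0^tb(r,cr^\delta)\,dr=L_t+c^\beta t^\delta/\delta\geq ct^\delta.
\]
By monotonicity and induction, $X^n_t\geq ct^\delta$ on $[0,\tau]$ for all $n$. Thus $X^+>0$ on $(0,\tau]$. Repeating the construction with $-L$ and changing the sign gives a solution $X^-$ with $X^-<0$ on $(0,\tau]$. The two solutions have different laws. \qed

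\section{Conclusions}
The uniqueness statements of Theorem \ref{main} follow from one comparison formula and two estimates for mollified flows. Subcriticality makes the Volterra inequality \eqref{volterra} contractive for $j=1$, which gives uniqueness in law. The condition $\beta>1-\alpha/2$ allows $p\leq2$, and then \eqref{energy} is finite, which gives uniqueness path by path. With the clock $S_t=t$, the same proof covers Brownian noise and $p>2/(1+\beta)$. The argument relies on the representation $L=W_S$, so it does not apply as written to general anisotropic stable noise. It also leaves the critical exponent $p=\alpha/(\alpha+\beta-1)$ untouched.

\end{document}
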